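\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\PB}{\mathbb{P}}
\newcommand{\EB}{\mathbb{E}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\XM}{\mathcal{X}}
\newcommand{\YM}{\mathcal{Y}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\Mech}{\mathsf{M}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Correlated Sampling on General Spaces and the\\ Separation of Privacy from Replicability}
\author{Claude}
\date{Autonomous unpublished manuscript}

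\begin{document}
\maketitle

\begin{abstract}
Correlated sampling lets two parties who share a random seed draw from nearby distributions and usually obtain the same outcome. It is the step that turns differentially private algorithms into replicable ones. The known constructions need a reference measure that dominates all the distributions involved. It has been open whether correlated sampling, or the passage from privacy to replicability, is possible on general spaces.

We answer both questions by splitting the randomness into units over which the probability of agreement can be analyzed separately. With the axiom of choice, every measurable space has a sampler that disagrees with probability at most $2\Delta/(1+\Delta)$ at total variation distance $\Delta$. If the sampler must be measurable in the input distribution, then on every uncountable standard Borel space its worst-case disagreement probability equals one for every $\Delta>0$. This follows from an exact product formula for the best agreement probability on sequences of biased coins.

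We then give a mean estimation problem in $[-1,1]^{\NB}$ that is solved by a single algorithm which is differentially private, perfectly generalizing and total variation indistinguishable. No measurable replicable algorithm solves it to any nontrivial accuracy, with any number of samples. Thus the equivalence of privacy and replicability, known for finite output spaces, fails in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

A statistical analysis is more credible when its conclusion does not hinge on the particular sample that was collected. Several notions of stability make this precise. Differential privacy asks that the law of the output change little when one observation is replaced \cite{DMNS}. Perfect generalization \cite{CLNRW} and total variation (TV) indistinguishability \cite{KKMV} ask that it change little when the whole sample is redrawn. Replicability asks that two runs on independent samples, with the same random seed, return exactly the same output \cite{ILPS}. Bun et al.\ \cite{Bun} proved that privacy, perfect generalization and replicability are interchangeable for statistical problems with finite output spaces, at a roughly quadratic cost in sample size.

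The conversion to replicability rests on \emph{correlated sampling}. Two parties hold distributions $P$ and $Q$ and share a seed. Without communicating, each must produce a draw from its own distribution, and the two draws should coincide as often as possible. On a finite set they can make the disagreement probability at most $2\Delta/(1+\Delta)$, where $\Delta=\TV(P,Q)$ \cite{Broder,KT,Hol}, and this is optimal \cite{BGH}. One way to do so is the Gumbel-max rule, which is also used to watermark language models \cite{Cai} and to accelerate their decoding \cite{DMS}. Applying such a sampler to the output law of a stable algorithm makes the algorithm replicable.

These constructions extend to any family of distributions dominated by one $\sigma$-finite measure \cite{LE,AS}. Many families are not dominated, and Gaussian shifts on sequence space are a basic example. Bavarian et al.\ \cite{BGH} left open whether general spaces admit a correlated sampler with any nontrivial error bound; see also \cite[Appendix A.4]{KKMV} and \cite[Appendix C.2]{KVYZ}. Bun et al.\ \cite{Bun} asked the corresponding statistical question, namely whether their conversion to replicability is possible for general infinite output spaces. An obstacle to correlated sampling would not by itself decide the second question, since a replicable algorithm may use its data in some entirely different way. We therefore ask: is there a statistical problem that can be solved privately but cannot be solved replicably at all?

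\subsection{Our Contributions}

Our approach has a parallel in the analysis of watermark detection by Cai, Li, Long, Su and Wen \cite{Cai}. When pseudorandom variables are reused, they cut the data into \emph{minimal units}, which are independent of one another although each may be strongly dependent internally. Probabilities then factor over units, and error exponents add. In their setting the units can be read off from the repetitions in a text. In ours they have to be found, and we find them in two ways. Mutually singular measures serve as units for building a sampler. Widely separated coordinates serve as approximate units for ruling one out.

\begin{enumerate}
\item[]\textbf{A product bound for measurable rules.}
Consider any two measurable rules applied to an infinite random sequence. We show that one can select coordinates at which perturbations reduce the probability of an informative agreement by one fixed factor each (Theorem~\ref{thm:units}). Perturbing $m$ coordinates by $t$ thus adds order $mt$ to the exponent, while moving the input by only $t\sqrt m$ in $\ell_2$. This framework is developed in Section~\ref{sec:framework}.

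\item[]\textbf{Application to correlated sampling.}
In Section~\ref{sec:sampling} we answer the question of \cite{BGH} under both natural definitions of a sampler. If it need only be measurable in the seed, the optimal bound $2\Delta/(1+\Delta)$ holds on every measurable space (Theorem~\ref{thm:exist}). If it must be jointly measurable, no nontrivial bound holds on any uncountable standard Borel space, including $[0,1]$ (Theorem~\ref{thm:nosampler}). For biased coins we determine the best agreement probability exactly.

\item[]\textbf{Application to privacy and replicability.}
In Section~\ref{sec:separation} we answer the question of \cite{Bun} in the negative. We give a mean estimation problem that has a private and perfectly generalizing solution with polynomially many samples (Theorem~\ref{thm:stable}). For every measurable algorithm and every sample size, some admissible distribution makes it arbitrarily unlikely that two runs agree on an accurate answer (Theorem~\ref{thm:norep}). This is our main result.
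\end{enumerate}

\subsection{Related Work}

For dominated families, correlated sampling is provided by the Poisson functional representation of Li and El Gamal \cite{LE} and by the couplings of Angel and Spinka \cite{AS}. The collision formula for shared Gumbel variables appears in \cite{MJ,AS}, and \cite{Cai} uses its version for several distributions. Theorem~\ref{thm:exist} is a short extension of these works by a standard decomposition of measures. Its role is to show that the measurability hypothesis in our negative results cannot be removed.

Correlated sampling entered the study of privacy through Ghazi, Kumar and Manurangsi \cite{GKM}. Kalavasis et al.\ \cite{KKMV} extended the conversion to replicability to algorithms whose output laws have a data-independent dominating measure, which covers countable data domains. The separations in \cite{Bun} are quantitative: a quadratic gap in sample size, and a computational gap under cryptographic assumptions. To our knowledge, no problem was known to be privately solvable and not replicably solvable.

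Our proofs borrow several further ideas. The contrast between $mt$ and $t\sqrt m$ is familiar from parallel repetition \cite{Raz,Barak}, where correlated sampling achieves the smaller quantity in finite dimension. Extracting product-like behavior from a Borel map on an infinite product is a theme of descriptive set theory, as in the work of Dougherty and Hjorth on $\ell_p$ equivalence relations \cite{DH}. Kechris and Sofronidis \cite{KS} proved a non-classification theorem for equivalence of measures in a related spirit. We do not use their theorems. The last step of our lower bound reduces from the interior point problem \cite{BNSV}, which we treat by the Ramsey method of Alon et al.\ \cite{ALMM}. Our private estimator combines the filter of FriendlyCore \cite{Friendly} with infinite-dimensional Gaussian noise \cite{HRW}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Correlated sampling.}
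For a nonempty measurable space $\Omega$, let $\PM(\Omega)$ be the set of probability measures on it, with the $\sigma$-algebra generated by the maps $P\mapsto P(B)$. The seed $r$ is drawn from an arbitrary probability space $R$. A \emph{strategy} is a pair of maps $f,g:\PM(\Omega)\times R\to\Omega$, each measurable in $r$, such that $f(P,r)$ and $g(P,r)$ have law $P$ for every $P$. Its error is
\[
\err(\Delta)=\sup\bigl\{\PB(f(P,r)\ne g(Q,r)):\TV(P,Q)\le\Delta\bigr\},
\]
where we use outer probability if the event is not measurable. The strategy is \emph{measurable} if $f$ and $g$ are jointly measurable in $(P,r)$.

\paragraph{Notions of stability.}
Let $\XM$ and $\YM$ be standard Borel spaces. An \emph{algorithm} with $N$ samples is a jointly measurable map $A:\XM^N\times R\to\YM$. We place no limit on its computation. We write $A(S)$ for the law of $A(S,r)$, and $P\approx_{\eps,\delta}Q$ if $P(B)\le e^\eps Q(B)+\delta$ and $Q(B)\le e^\eps P(B)+\delta$ for all $B$. With $S,S'$ drawn independently from $D^N$, the algorithm is
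\begin{itemize}
\item \emph{$(\eps,\delta)$-differentially private} if $A(S_1)\approx_{\eps,\delta}A(S_2)$ for all $S_1,S_2$ that differ in one entry;
\item \emph{$(\beta,\eps,\delta)$-perfectly generalizing} if for every $D$ there is a law $Q_D$ such that $A(S)\approx_{\eps,\delta}Q_D$ with probability at least $1-\beta$;
\item \emph{$\rho$-TV indistinguishable} if $\EB\,\TV(A(S),A(S'))\le\rho$ for every $D$;
\item \emph{$\rho$-replicable} if $\PB(A(S,r)\ne A(S',r))\le\rho$ for every $D$.
\end{itemize}

\paragraph{Notation.}
We write $[K]=\{1,\dots,K\}$ and $\TB=\RB/\mathbb Z$, and $e_j$ is the $j$-th coordinate vector. Real vectors are added to elements of $\TB^\NB$ modulo one. The norm $\|\cdot\|_2$ on $\RB^\NB$ may take the value $\infty$.

\section{A Framework for Agreement under Shared Randomness}\label{sec:framework}

Section~\ref{sec:formulation} sets up an agreement problem that underlies both applications. Section~\ref{sec:product} bounds its value.

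\subsection{Problem Formulation}\label{sec:formulation}

Let $\xi=(\xi_i)_{i\ge1}$ have independent uniform coordinates in $\TB$, and let $r$ be independent of $\xi$. A \emph{rule} is a jointly measurable map $\TB^\NB\times R\to[-1,1]^\NB$. Constant rules always agree, so we count an agreement only when the common output carries information about $\xi$. Fix $c\in(0,1]$ and a Borel function $\phi:\TB\to[-1,1]$ with $\phi(x+\frac12)=-\phi(x)$.

\begin{defn}[Alignment]
A vector $y\in[-1,1]^\NB$ is \emph{aligned} with $\xi$ if
\[
\liminf_{n\to\infty}\frac1n\sum_{i=1}^n y_i\,\phi(\xi_i)\ge c .
\]
\end{defn}

Changing finitely many coordinates of $\xi$ does not affect alignment.

The second party sees a perturbed copy of $\xi$. Fix an integer $k\ge1$ and put $u=1/(2k)$. Let $\theta_1,\theta_2,\dots$ be i.i.d.\ steps in $\{0,u,-u\}$, independent of $(\xi,r)$, with $\PB(\theta_i\ne0)=p$. For a finite set $I\subset\NB$ put $h_I=\sum_{i\in I}\theta_ie_i$. Given rules $f$ and $g$, we study
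\begin{equation}\label{eq:omega}
\omega(I)=\PB\bigl(f(\xi,r)=g(\xi+h_I,r),\text{ and this vector is aligned with }\xi\bigr).
\end{equation}

\subsection{A Product Bound over Units}\label{sec:product}

\begin{thm}[Product bound]\label{thm:units}
For all rules $f,g$, every $m\ge1$ and every $\eta>0$, there is a set $I$ of size $m$ such that
\[
\omega(I)\le\Bigl(1-\frac{pc}{k}\Bigr)^m+\eta .
\]
\end{thm}

\begin{rem}[Where the units come from]
We select the coordinates one at a time. The agreement event for those already selected is measurable, so it is nearly determined by the seed, their steps and a finite initial segment of $\xi$. The next coordinate is placed far beyond that segment and starts a new unit. The rules may behave arbitrarily within a unit, yet each unit contributes its own factor.
\end{rem}

In Theorem~\ref{thm:units} the set $I$ depends on both rules. For replicability we need a perturbation that also defeats a second rule chosen afterwards.

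\begin{cor}[Unpredictability]\label{cor:unpred}
Let $f_1,\dots,f_L$ be rules and let $a,\gamma>0$. There is a random vector $h$, independent of $(\xi,r)$, with the following properties. It takes finitely many values, each of which has finite support and satisfies $\|h\|_2\le a$. For every $l\in[L]$ and every rule $g$,
\[
\PB\bigl(f_l(\xi,r)=g(\xi+h,r),\text{ and this vector is aligned with }\xi\bigr)\le\gamma .
\]
\end{cor}

\section{Application to Correlated Sampling}\label{sec:sampling}

We first require measurability only in the seed, as in the definition of \cite{BGH}.

\begin{thm}[Existence on every space]\label{thm:exist}
Every nonempty measurable space has a strategy with $f=g$ and $\err(\Delta)\le2\Delta/(1+\Delta)$ for all $\Delta\in[0,1]$.
\end{thm}

By \cite{BGH}, this bound cannot be improved even for large finite sets. The proof uses Zorn's lemma, and the next theorem shows that the resulting strategy cannot be made measurable. For $t\in(0,1)$ and $s\in\{-1,1\}^\NB$, let $P_s$ be the product measure on $\{-1,1\}^\NB$ whose $i$-th coordinate has mean $ts_i$.

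\begin{thm}[Measurable strategies]\label{thm:nosampler}\leavevmode
\begin{enumerate}[(i)]
\item \textbf{(Exact value)} On $\Omega=\{-1,1\}^\NB$, for every $t\in(0,1)$ and $m\ge1$,
\[
\max_{(f,g)}\ \inf_{s,s'}\ \PB\bigl(f(P_s,r)=g(P_{s'},r)\bigr)=(1-t)^m .
\]
The maximum is over measurable strategies, and the infimum is over pairs $s,s'$ that differ in exactly $m$ coordinates.
\item \textbf{(No nontrivial bound)} On every uncountable standard Borel space, every measurable strategy has $\err(\Delta)=1$ for all $\Delta\in(0,1]$.
\end{enumerate}
\end{thm}

\paragraph{Discussion of the dichotomy.}
On a countable set the Gumbel-max rule is measurable and has error at most $2\Delta/(1+\Delta)$. A standard Borel space therefore has a measurable strategy with a nontrivial error bound if and only if it is countable. Part (i) explains the failure. The value $(1-t)^m$ is attained by coupling each coin separately, and no measurable strategy gains from treating the coins jointly. For any fixed finite number of coins, a joint treatment reduces the error to at most $2t\sqrt m$.

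\section{Application to Privacy and Replicability}\label{sec:separation}

Let $\XM=[-1,1]^\NB$ and $\YM=\RB^\NB\cup\{\perp\}$. A distribution $D$ on $\XM$ is \emph{admissible} if two independent draws satisfy $\|x-x'\|_2\le1$ almost surely. The task is to estimate the coordinatewise mean $\mu_D$ of an admissible distribution under the root mean square loss
\[
\LM(y,\mu)=\limsup_{n\to\infty}\Bigl(\frac1n\sum_{i=1}^n(y_i-\mu_i)^2\Bigr)^{1/2},\qquad \LM(\perp,\mu)=\infty .
\]
The zero vector always has loss at most $1$. A single observation has loss $0$, so the only difficulty is to be stable.

\subsection{A Private and Perfectly Generalizing Estimator}

For any distribution $D$ on $\XM$, admissible or not, define
\[
w_D(x)=\bigl(2D\{x':\|x'-x\|_2\le1\}-1\bigr)_+,\qquad \nu_D(\rd x)=w_D(x)\,D(\rd x).
\]
Let $W_D$ be the total mass of $\nu_D$ and $\bar x_D$ its coordinatewise barycenter, with $\bar x_D=0$ if $W_D=0$. We identify a sample $S$ with its empirical distribution.

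Given $\alpha$ and $\delta$, the algorithm $\Mech$ draws a Laplace variable $V$ of scale $1/(4\log(1/\delta))$ and an independent sequence $Z$ of i.i.d.\ standard Gaussians. It returns
\begin{equation}\label{eq:mech}
\bar x_S+\alpha Z\quad\text{if } W_S+V>\tfrac34,\qquad\text{and}\quad\perp\ \text{ otherwise}.
\end{equation}
This map is Borel, because $\{(x,x'):\|x-x'\|_2\le1\}$ is closed in the product topology.

\begin{thm}[Stable estimation]\label{thm:stable}
Let $\alpha,\eps\in(0,1)$ and $\beta,\delta\in(0,\frac12]$, and put $\kappa=\alpha\eps/(8\log(2/\delta))$. There is an absolute constant $C$ for which the following hold.
\begin{enumerate}[(i)]
\item \textbf{(Accuracy)} For every admissible $D$, the output of $\Mech$ has loss at most $\alpha$ with probability at least $1-\delta$.
\item \textbf{(Privacy)} If $N\ge64/\kappa$, then $\Mech$ is $(\eps,\delta)$-differentially private.
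\item \textbf{(Generalization)} If $N\ge C\kappa^{-2}\log(N/\beta)$, then $\Mech$ is $(\beta,\eps,\delta)$-perfectly generalizing and $2(\beta+\eps+\delta)$-TV indistinguishable.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) hold for all inputs and do not assume admissibility.

\subsection{Impossibility of Replicable Estimation}

\begin{thm}[No replicable estimator]\label{thm:norep}
Let $\alpha\in(0,1)$, $\gamma>0$ and $N\ge1$, and let $A$ be any algorithm with $N$ samples. There is a finitely supported admissible distribution $D$ such that, for independent $S,S'\sim D^N$,
\[
\PB\bigl(A(S,r)=A(S',r)\ \text{ and }\ \LM(A(S,r),\mu_D)\le\alpha\bigr)\le\gamma .
\]
Consequently, if $\rho+\beta<1$, no $\rho$-replicable algorithm has loss at most $\alpha$ with probability at least $1-\beta$ on all admissible distributions.
\end{thm}

The theorem does not ask $A$ to reproduce the output law of $\Mech$, and it uses replicability only on admissible distributions. Together with Theorem~\ref{thm:stable}, it excludes every general conversion from privacy, perfect generalization or TV indistinguishability to replicability, whatever the cost in samples.

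\begin{rem}[The role of measurability]
Apply the strategy of Theorem~\ref{thm:exist} to the law $\Mech(S)$. The resulting map is accurate and replicable on every finitely supported admissible $D$, but it is not jointly measurable. So Theorem~\ref{thm:norep} is false for arbitrary maps. The infinite dimension is also needed. In $\RB^d$ the laws $\Mech(S)$ have Borel densities with respect to one $\sigma$-finite measure, and the sampler of \cite{LE,AS} is then measurable.
\end{rem}

\section{Proof of Main Results}\label{sec:proofs}

Two auxiliary lemmas of this section, and the estimates behind Theorem~\ref{thm:stable}, are proved in the Supplementary Material.

\subsection{Proof of Theorem~\ref{thm:units} and Corollary~\ref{cor:unpred}}

The first lemma is the only use of measurability beyond Fubini's theorem.

\begin{lem}[Remote coordinates]\label{lem:remote}
Let $U$ be a random element independent of $\xi$, and let $\psi$ be a bounded measurable real function of $(\xi,U)$. Then
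\[
\lim_{j\to\infty}\ \sup_{v\in\TB}\ \EB\,\bigl|\psi(\xi+ve_j,U)-\psi(\xi,U)\bigr|=0 .
\]
\end{lem}

\begin{lem}[Adding one unit]\label{lem:step}
For every finite set $I$, we have $\liminf_{j\to\infty}\omega(I\cup\{j\})\le(1-pc/k)\,\omega(I)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $U=(r,(\theta_i)_{i\in I})$ and $F(\xi)=g(\xi+h_I,r)$, and suppress $U$ from the notation. Let $E$ be the event in \eqref{eq:omega} and $\chi(\xi)$ its indicator. For $j$ larger than all elements of $I$, let $E_j$ be the corresponding event for $I\cup\{j\}$. Thus $E_j$ says that $f(\xi)=F(\xi+\theta_je_j)$ and that $f(\xi)$ is aligned with $\xi$.

\paragraph{Step 1: A remote step rarely creates agreement.}
Let $d(y,y')=\sum_i2^{-i}|y_i-y_i'|$. Applying Lemma~\ref{lem:remote} to each coordinate of $F$ shows that
\[
d_j:=d\bigl(F(\xi+\theta_je_j),F(\xi)\bigr)\to0\quad\text{in probability}.
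\]
On $E_j\setminus E$ the vector $f(\xi)$ is aligned, so $f(\xi)\ne F(\xi)$ and $d_j=d(f(\xi),F(\xi))>0$. Hence, for every $\tau>0$,
\[
\PB(E_j\setminus E)\le\PB\bigl(0<d(f(\xi),F(\xi))\le\tau\bigr)+\PB(d_j>\tau).
\]
Letting $j\to\infty$ and then $\tau\to0$ gives $\PB(E_j\setminus E)\to0$.

\paragraph{Step 2: A remote step often destroys agreement.}
Write $F_j$ for the $j$-th coordinate of $F$, and define
\[
q_j(v)=\EB\bigl[\chi(\xi)\,\mathbf 1\{F_j(\xi+ve_j)\ne F_j(\xi)\}\bigr],\qquad
b_j=\EB\bigl[\chi(\xi)\,\phi(\xi_j)F_j(\xi)\bigr].
\]
Let $\eta_j=\sup_v\EB|\chi(\xi+ve_j)-\chi(\xi)|$, which tends to zero by Lemma~\ref{lem:remote}. On $E\cap E_j$ we have $F(\xi+\theta_je_j)=F(\xi)$. Since $\theta_j$ is independent of $(\xi,U)$,
\begin{equation}\label{eq:destroy}
\PB(E\setminus E_j)\ge\EB\,q_j(\theta_j).
\end{equation}
For $v=\pm u$ we have $kv=\frac12$ in $\TB$. If $F_j$ differs at $\xi$ and $\xi+\frac12e_j$, it changes along one of the $k$ steps of size $v$ between them. Translating each step back to $\xi$ preserves the law of $\xi$ and changes $\chi$ by at most $\eta_j$ in $L^1$. Therefore
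\[
q_j(\tfrac12)\le k\bigl(q_j(v)+\eta_j\bigr).
\]
On the other hand, $|\phi|\le1$ and $|F_j|\le1$ give
\begin{align*}
2q_j(\tfrac12)&\ge\EB\bigl[\chi(\xi)\,\phi(\xi_j)\bigl(F_j(\xi)-F_j(\xi+\tfrac12e_j)\bigr)\bigr]\\
&=b_j+\EB\bigl[\chi(\xi+\tfrac12e_j)\,\phi(\xi_j)F_j(\xi)\bigr]\ \ge\ 2b_j-\eta_j .
\end{align*}
The equality follows by translating by $\frac12e_j$ and using $\phi(x+\frac12)=-\phi(x)$. We obtain $q_j(\pm u)\ge b_j/k-2\eta_j$, and \eqref{eq:destroy} yields $\PB(E\setminus E_j)\ge pb_j/k-2\eta_j$.

\paragraph{Step 3: Choosing the coordinate.}
On $E$ the vector $F(\xi)$ is aligned with $\xi$. Fatou's lemma, applied to variables bounded below by $-1$, gives
\[
\liminf_{n\to\infty}\frac1n\sum_{j\le n}b_j\ge c\,\PB(E),
\qquad\text{and hence}\qquad
\limsup_{j\to\infty}b_j\ge c\,\PB(E).
\]
By Steps 1 and 2,
\[
\PB(E_j)=\PB(E)-\PB(E\setminus E_j)+\PB(E_j\setminus E)\le\PB(E)-pb_j/k+o(1).
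\]
Taking the lower limit proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Start from $\omega(\varnothing)\le1$ and apply Lemma~\ref{lem:step} $m$ times, with an additive slack of $\eta/m$ each time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unpred}]
First let $L=1$ and $f=f_1$. Let $\sigma_i,\sigma_i'$ be independent uniform bits and set $\theta_i=u(\sigma_i-\sigma_i')$, so that $p=\frac12$. Take $m=\lfloor4k^2a^2\rfloor$. Then $u\sqrt m\le a$, and $(1-c/(2k))^m\to0$ as $k\to\infty$. For large $k$, Theorem~\ref{thm:units} applied to the pair $(f,f)$ gives a set $I$ of size $m$ with $\omega(I)\le\gamma^2$. Put
\[
h=u\sum_{i\in I}\sigma_ie_i,\qquad h'=u\sum_{i\in I}\sigma_i'e_i .
\]

Now let $g$ be any rule. The point $\zeta=\xi+h$ is uniform and independent of $(h,h',r)$. Let $B(h)$ be the event that $f(\zeta-h,r)=g(\zeta,r)$ and that this vector is aligned with $\zeta$. This is the event in the corollary, because $\zeta$ and $\xi$ differ in finitely many coordinates. Given $(\zeta,r)$, the events $B(h)$ and $B(h')$ are independent and equally likely. By the Cauchy--Schwarz inequality,
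\[
\PB(B(h))^2\le\PB\bigl(B(h)\cap B(h')\bigr)\le\omega(I)\le\gamma^2 .
\]
The middle inequality holds because $\zeta-h=\xi$ and $\zeta-h'=\xi+h_I$.

For general $L$, construct independent vectors $h_1,\dots,h_L$ for $f_1,\dots,f_L$, each with radius $a/L$, and let $h$ be their sum. To bound the probability for $f_l$, condition on the other summands and absorb them into $g$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:exist} and~\ref{thm:nosampler}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Zorn's lemma there is a maximal family $\{\nu_\lambda\}$ of pairwise mutually singular probability measures on $\Omega$. These are the units. For $P\in\PM(\Omega)$, let $P_\lambda$ be the part of $P$ that is absolutely continuous with respect to $\nu_\lambda$. Any finitely many of these parts live on disjoint sets, so their sum is at most $P$. Hence only countably many are nonzero. The remainder $P-\sum_\lambda P_\lambda$ is singular to every $\nu_\lambda$, and it vanishes by maximality. Fix finite densities $p(\lambda,\cdot)=\rd P_\lambda/\rd\nu_\lambda$, taken to be identically zero when $P_\lambda=0$.

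The seed contains, independently for each $\lambda$, the arrival times $T_{\lambda,n}$ of a unit-rate Poisson process and i.i.d.\ marks $Z_{\lambda,n}\sim\nu_\lambda$. An arbitrary product of probability spaces carries such a seed. Let $f(P,r)$ be the mark $Z_{\lambda,n}$ that minimizes $T_{\lambda,n}/p(\lambda,Z_{\lambda,n})$, or a fixed point of $\Omega$ if there is no unique minimizer. Only countably many indices compete, so this is measurable in $r$.

Fix $P$ and $Q$, with densities $p$ and $q$. Let $\nu$ be the sum of the countably many units that they use, viewed as a $\sigma$-finite measure on pairs $z=(\lambda,x)$. The points of these units form a Poisson process with intensity $\nu\otimes\rd t$. The ratios $T/p$ form a unit-rate Poisson process with independent marks of law $p\nu$, so $f(P,r)$ has law $P$. By the Mecke formula, the probability that the same point wins for both $P$ and $Q$ is
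\[
\int_{\{pq>0\}}\Bigl(\int\max\Bigl\{\frac{p(z')}{p(z)},\frac{q(z')}{q(z)}\Bigr\}\,\nu(\rd z')\Bigr)^{-1}\nu(\rd z)
\ \ge\ \frac{\int\min(p,q)\,\rd\nu}{\int\max(p,q)\,\rd\nu}.
\]
Mutual singularity of the units gives $\int|p-q|\,\rd\nu=2\TV(P,Q)$. The right side therefore equals $(1-\TV(P,Q))/(1+\TV(P,Q))$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosampler}]
(i) Let $\phi=1$ on $[0,\frac12)$ and $\phi=-1$ on $[\frac12,1)$, and put $s(\xi)=(\phi(\xi_i))_i$. Take $c=t$, $k=1$ and $\theta_i\equiv\frac12$, so that $p=1$. Then $s(\xi+h_I)$ is $s(\xi)$ with the signs in $I$ reversed.

A measurable strategy defines the two rules $f(P_{s(\xi)},r)$ and $g(P_{s(\xi)},r)$. Given $\xi$, the products $f(P_{s(\xi)},r)_i\,\phi(\xi_i)$ are i.i.d.\ with mean $t$. By the strong law of large numbers, the output of the first rule is almost surely aligned with $\xi$. For every $\eta>0$, Theorem~\ref{thm:units} thus gives a set $I$ of size $m$ with
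\[
\PB\bigl(f(P_{s(\xi)},r)=g(P_{s(\xi+h_I)},r)\bigr)\le(1-t)^m+\eta .
\]
By Fubini's theorem, some fixed $\xi$ satisfies the same bound.

For the reverse inequality, let the seed be a sequence of independent uniform variables $U_i$. Each party sets $X_i=1$ exactly when $U_i$ is below the conditional probability of $X_i=1$ given $X_1,\dots,X_{i-1}$ under its own distribution. This strategy is measurable. On $P_s$ and $P_{s'}$, the outputs agree wherever $s_i=s_i'$, and agree independently with probability $1-t$ at each other coordinate.

(ii) Every uncountable standard Borel space is Borel isomorphic to $\{-1,1\}^\NB$, so it suffices to treat this space. If $s$ and $s'$ differ in $m$ coordinates, the Hellinger affinity of $P_s$ and $P_{s'}$ is $(1-t^2)^{m/2}$. Hence
\[
\TV(P_s,P_{s'})\le\bigl(1-(1-t^2)^m\bigr)^{1/2}\le t\sqrt m .
\]
For $m\ge2$ take $t=\Delta/\sqrt m$. Part (i) gives $\err(\Delta)\ge1-e^{-\Delta\sqrt m}$, and we let $m\to\infty$.
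\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

The law of the output in \eqref{eq:mech} depends only on the summary $(W_S,\bar x_S)$. Call two summaries $(W,\bar x)$ and $(W',\bar x')$ \emph{close} if $|W-W'|\le\kappa$ and at least one of the conditions $\max(W,W')\le\frac12$ and $\|\bar x-\bar x'\|_2\le\kappa$ holds.

\begin{lem}[Close summaries]\label{lem:close}
The output laws of \eqref{eq:mech} for two close summaries satisfy $\approx_{\eps,\delta}$.
\end{lem}

\begin{lem}[Stability of the summary]\label{lem:summary}
If $N\ge64/\kappa$, samples that differ in one entry have close summaries. If $N\ge C\kappa^{-2}\log(N/\beta)$ and $S\sim D^N$, then $(W_S,\bar x_S)$ is close to $(W_D,\bar x_D)$ with probability at least $1-\beta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $D$ is admissible, then almost surely $W_S=1$ and $\bar x_S$ is the sample mean. Jensen's inequality gives $\|\bar x_S-\mu_D\|_2\le1$. The algorithm returns $\perp$ with probability $\PB(V\le-\frac14)=\delta/2$. Otherwise its loss is almost surely $\alpha$, by the strong law of large numbers. This proves (i).

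The two lemmas give (ii). They also give perfect generalization, where $Q_D$ is the output law for the summary $(W_D,\bar x_D)$. Finally, $\approx_{\eps,\delta}$ implies total variation distance at most $\eps+\delta$. Thus $\EB\,\TV(\Mech(S),Q_D)\le\beta+\eps+\delta$, and the triangle inequality completes (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norep}}

An algorithm can see the coordinates in which its samples differ and treat them specially, so Theorem~\ref{thm:nosampler} does not apply to it directly. We instead build a chain of data points in which later points cannot reproduce any accurate output computed from earlier points. An accurate output then identifies a position inside the range of the sample. The following lemma says that such a position cannot be found replicably.

\begin{lem}[Interior points]\label{lem:interior}
For all $N\ge1$ and $\gamma>0$ there is an integer $K$ with the following property. Let $B:[K]^N\to[K]\cup\{\perp\}$ be a random function such that, for every $s$, either $B(s)=\perp$ or $\min s\le B(s)\le\max s$. Then there is a nonempty, nonrandom set $T\subseteq[K]$ such that
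\[
\PB\bigl(B(s)=B(s')\ne\perp\bigr)\le\gamma
\]
when $s$ and $s'$ are uniform on $T^N$, independent of each other and of $B$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:norep}]
Clip every output coordinate of $A$ to $[-1,1]$, and replace $\perp$ by the zero vector. Equal outputs stay equal and the loss does not increase. We may therefore assume that $A$ takes values in $[-1,1]^\NB$.

\paragraph{Step 1: Accuracy implies alignment.}
Let $\phi(x)=\max\{-1,\min\{1,M\sin2\pi x\}\}$, with $M$ so large that $v:=\int_\TB\phi^2>\alpha^2$. This function is Lipschitz with constant $\Lambda=2\pi M$ and satisfies $\phi(x+\frac12)=-\phi(x)$. Put
\[
c=v-\alpha\sqrt v\in(0,1],\qquad \Phi(\xi)=(\phi(\xi_i))_{i\ge1}\in\XM .
\]
For almost every $\xi$ we have $n^{-1}\sum_{i\le n}\phi(\xi_i)^2\to v$. For such $\xi$, write $y_i\phi(\xi_i)=\phi(\xi_i)^2+(y_i-\phi(\xi_i))\phi(\xi_i)$. The Cauchy--Schwarz inequality then shows that every $y\in[-1,1]^\NB$ with $\LM(y,\Phi(\xi))\le\alpha$ is aligned with $\xi$.

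\paragraph{Step 2: Constructing the chain.}
Take $K$ from Lemma~\ref{lem:interior} with parameters $N$ and $\gamma/2$. Let $\xi^1$ be uniform on $\TB^\NB$ and independent of $r$, and set
\[
\xi^{j+1}=\xi^j+h^j,\qquad 1\le j<K .
\]
The vectors $h^j$ are independent of one another and of $(\xi^1,r)$. We choose their laws inductively below. They will have finite support, so alignment with one $\xi^j$ is equivalent to alignment with all of them, and we simply say ``aligned''. For $s\in[K]^N$, put
\[
Y_s=A\bigl(\Phi(\xi^{s_1}),\dots,\Phi(\xi^{s_N}),r\bigr).
\]

Suppose that the laws of $h^1,\dots,h^{j-1}$ have been chosen. The point $\xi^j$ is uniform and independent of the enlarged seed $r^j=(r,h^1,\dots,h^{j-1})$. For each $s\in[j]^N$, the output $Y_s$ is a rule applied to $(\xi^j,r^j)$. Apply Corollary~\ref{cor:unpred} to these $j^N$ rules, with radius $1/(\Lambda K)$ and tolerance $\gamma/(2K^{2N})$. Let $h^j$ have the resulting law.

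Now let $\max s\le j<\min s'$. Conditionally on $h^{j+1},\dots,h^{K-1}$, the output $Y_{s'}$ is a rule applied to $(\xi^j+h^j,r^j)$. The corollary covers every such rule, whichever laws are chosen later. Hence
\[
\PB\bigl(Y_s=Y_{s'}\text{ and }Y_s\text{ is aligned}\bigr)\le\frac{\gamma}{2K^{2N}} .
\]
Let $G$ be the event that no pair with $\max s<\min s'$ has a common aligned output. A union bound gives $\PB(G)\ge1-\gamma/2$.

\paragraph{Step 3: Extracting an interior point.}
If $G$ occurs and $Y_s$ is aligned, define
\[
B(s)=\min\bigl\{\max\tilde s:\ \tilde s\in[K]^N,\ Y_{\tilde s}=Y_s\bigr\}.
\]
Otherwise put $B(s)=\perp$. When $B(s)\ne\perp$, the choice $\tilde s=s$ shows that $B(s)\le\max s$, and the event $G$ ensures that $B(s)\ge\min s$. Moreover, on $G$, equal aligned outputs $Y_s=Y_{s'}$ give $B(s)=B(s')\ne\perp$. Lemma~\ref{lem:interior} therefore provides a nonrandom set $T$ such that, for independent uniform $s,s'\in T^N$,
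\begin{equation}\label{eq:final}
\PB\bigl(Y_s=Y_{s'}\text{ and }Y_s\text{ is aligned}\bigr)\le\frac\gamma2+\frac\gamma2=\gamma .
\end{equation}

\paragraph{Step 4: Fixing the distribution.}
Given the chain, let $D$ be the law of $\Phi(\xi^j)$ for $j$ uniform on $T$. Its support is finite and has $\ell_2$ diameter at most $\Lambda\sum_j\|h^j\|_2\le1$, so $D$ is admissible. Its mean differs from $\Phi(\xi^1)$ in finitely many coordinates. By Step 1, for almost every chain, every output with $\LM(y,\mu_D)\le\alpha$ is aligned.

The chain is independent of $r$. Given the chain, $Y_s$ and $Y_{s'}$ are the outputs of $A$ on two independent samples from $D^N$ with the same seed. By \eqref{eq:final} and Fubini's theorem, some realization of the chain gives a distribution $D$ with the stated bound.

For the last assertion, a $\rho$-replicable algorithm with failure probability at most $\beta$ would make the probability in the theorem at least $1-\rho-\beta$. Taking $\gamma<1-\rho-\beta$ gives a contradiction.
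\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that a decomposition into units settles correlated sampling on general spaces. Singular measures provide units on which the finite theory can be reassembled, at the price of measurability. Measurability in turn produces units across which agreement probabilities decay geometrically. The same mechanism separates privacy from replicability: nearby output laws need not be realizable as equal outputs by any algorithm.

Two questions remain. First, domination suffices for a family of distributions to have a measurable sampler, while the biased coins show that some condition is needed. We do not have a characterization of the families that admit one. Second, our hard distributions come from a limiting argument followed by Ramsey's theorem, and we obtain no rates. It would be useful to have finite-dimensional versions for algorithms that must release their estimates one coordinate at a time.

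\begin{thebibliography}{99}
\bibitem{ALMM} N.~Alon, R.~Livni, M.~Malliaris, and S.~Moran. Private PAC learning implies finite Littlestone dimension. In \emph{STOC}, 2019.
\bibitem{AS} O.~Angel and Y.~Spinka. Pairwise optimal coupling of multiple random variables. arXiv:1903.00632, 2019.
\bibitem{Barak} B.~Barak, M.~Hardt, I.~Haviv, A.~Rao, O.~Regev, and D.~Steurer. Rounding parallel repetitions of unique games. In \emph{FOCS}, 2008.
\bibitem{BGH} M.~Bavarian, B.~Ghazi, E.~Haramaty, P.~Kamath, R.~L. Rivest, and M.~Sudan. Optimality of correlated sampling strategies. \emph{Theory of Computing}, 16, 2020. arXiv:1612.01041.
\bibitem{Broder} A.~Z. Broder. On the resemblance and containment of documents. In \emph{Compression and Complexity of Sequences}, 1997.
\bibitem{Bun} M.~Bun, M.~Gaboardi, M.~Hopkins, R.~Impagliazzo, R.~Lei, T.~Pitassi, S.~Sivakumar, and J.~Sorrell. Stability is stable: Connections between replicability, privacy, and adaptive generalization. In \emph{STOC}, 2023. arXiv:2303.12921.
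\bibitem{BNSV} M.~Bun, K.~Nissim, U.~Stemmer, and S.~Vadhan. Differentially private release and learning of threshold functions. In \emph{FOCS}, 2015.
\bibitem{Cai} T.~T. Cai, X.~Li, Q.~Long, W.~J. Su, and G.~G. Wen. Optimal detection for language watermarks with pseudorandom collision. arXiv:2510.22007, 2025.
\bibitem{CLNRW} R.~Cummings, K.~Ligett, K.~Nissim, A.~Roth, and Z.~S. Wu. Adaptive learning with robust generalization guarantees. In \emph{COLT}, 2016.
\bibitem{DMS} M.~Daliri, C.~Musco, and A.~T. Suresh. Coupling without communication and drafter-invariant speculative decoding. arXiv:2408.07978, 2024.
\bibitem{DH} R.~Dougherty and G.~Hjorth. Reducibility and nonreducibility between $\ell^p$ equivalence relations. \emph{Transactions of the American Mathematical Society}, 351, 1999.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
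\bibitem{GKM} B.~Ghazi, R.~Kumar, and P.~Manurangsi. User-level differentially private learning via correlated sampling. In \emph{NeurIPS}, 2021.
\bibitem{HRW} R.~Hall, A.~Rinaldo, and L.~Wasserman. Differential privacy for functions and functional data. \emph{Journal of Machine Learning Research}, 14, 2013.
\bibitem{Hol} T.~Holenstein. Parallel repetition: Simplifications and the no-signaling case. In \emph{STOC}, 2007.
\bibitem{ILPS} R.~Impagliazzo, R.~Lei, T.~Pitassi, and J.~Sorrell. Reproducibility in learning. In \emph{STOC}, 2022.
\bibitem{KKMV} A.~Kalavasis, A.~Karbasi, S.~Moran, and G.~Velegkas. Statistical indistinguishability of learning algorithms. In \emph{ICML}, 2023. arXiv:2305.14311.
\bibitem{KVYZ} A.~Karbasi, G.~Velegkas, L.~F. Yang, and F.~Zhou. Replicability in reinforcement learning. In \emph{NeurIPS}, 2023. arXiv:2305.19562.
\bibitem{KS} A.~S. Kechris and N.~E. Sofronidis. A strong generic ergodicity property of unitary and self-adjoint operators. \emph{Ergodic Theory and Dynamical Systems}, 21, 2001.
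\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. \emph{Journal of the ACM}, 49, 2002.
\bibitem{LE} C.~T. Li and A.~El~Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Transactions on Information Theory}, 64, 2018.
\bibitem{MJ} R.~Moulton and Y.~Jiang. Maximally consistent sampling and the Jaccard index of probability distributions. arXiv:1809.04052, 2018.
\bibitem{Raz} R.~Raz. A counterexample to strong parallel repetition. \emph{SIAM Journal on Computing}, 40, 2011.
\bibitem{Friendly} E.~Tsfadia, E.~Cohen, H.~Kaplan, Y.~Mansour, and U.~Stemmer. FriendlyCore: Practical differentially private aggregation. In \emph{ICML}, 2022.
\end{thebibliography}

\appendix
\begin{center}{\LARGE Supplementary Material}\end{center}

\noindent Section~\ref{app:lower} proves the two auxiliary lemmas used in the impossibility results. Section~\ref{app:stable} proves the estimates for the algorithm $\Mech$.

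\section{Proofs for the Impossibility Results}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:remote}}

Let $\psi_n$ be obtained from $\psi$ by integrating out $\xi_{n+1},\xi_{n+2},\dots$. It is the conditional expectation of $\psi$ given $(\xi_1,\dots,\xi_n,U)$, so $\psi_n\to\psi$ in $L^1$ by martingale convergence. For $j>n$, translation by $ve_j$ leaves both $\psi_n$ and the law of $(\xi,U)$ unchanged. The expectation in the lemma is therefore at most $2\,\EB|\psi-\psi_n|$, uniformly in $v$. \qed

\subsection{Proof of Lemma~\ref{lem:interior}}

Put $\eta=\gamma/(4N)$ and fix an integer $n\ge\max\{N+1,12N^2/\gamma\}$. We regard $\perp$ as larger than every integer. Color each subset $\{x_0<\dots<x_N\}$ of $[K]$ by the list of integers
\[
\Bigl\lfloor\eta^{-1}\,\PB\bigl(B(x_{\pi(1)},\dots,x_{\pi(N)})\le x_{\pi(0)}\bigr)\Bigr\rfloor ,
\]
indexed by the permutations $\pi$ of $\{0,\dots,N\}$. The number of colors depends only on $N$ and $\gamma$. By Ramsey's theorem, if $K$ is large enough in terms of $N$ and $\gamma$, there is a set $T$ of size $n$ all of whose $(N+1)$-subsets have the same color.

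Fix $s\in T^N$ with distinct entries. Consider a gap between two consecutive sorted entries of $s$ that contains points of $T$. Let $z$ and $z'$ be the first and last points of $T$ strictly inside it. The tuples $(z,s)$ and $(z',s)$ have the same order pattern, so
\[
\PB\bigl(z<B(s)\le z'\bigr)\le\eta .
\]
Let $\hat s$ consist of the entries of $s$ and their immediate successors in $T$. There are fewer than $N$ gaps. Hence, with probability at least $1-N\eta$, either $B(s)=\perp$ or the least element of $T$ that is at least $B(s)$ belongs to $\hat s$.

Now draw $s$ and $s'$ independently and uniformly from $T^N$. The probability that two of their $2N$ entries are equal or adjacent in $T$ is at most $3\binom{2N}{2}/n\le6N^2/n$. Otherwise both tuples have distinct entries and $\hat s\cap\hat s'=\varnothing$. In that case $B(s)=B(s')\ne\perp$ requires the conclusion of the preceding paragraph to fail for $s$ or for $s'$. The total probability is at most $6N^2/n+2N\eta\le\gamma$. \qed

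\section{Proofs for the Stable Estimator}\label{app:stable}

\subsection{Proof of Lemma~\ref{lem:close}}

If $\max(W,W')\le\frac12$, each output is $\perp$ with probability at least $1-\PB(V>\frac14)=1-\delta/2$. The two laws are then within $\delta/2$ in total variation.

Otherwise, put $\ell=\log(2/\delta)\ge1$ and $\tau=\|\bar x-\bar x'\|_2/\alpha\le\eps/(8\ell)$. The log-likelihood ratio of $W+V$ to $W'+V$ is at most $4\kappa\log(1/\delta)\le\eps/2$ in absolute value. By the Cameron--Martin formula, the laws of $\bar x+\alpha Z$ and $\bar x'+\alpha Z$ are equivalent. Under the first, their log-likelihood ratio is distributed as $\tau^2/2+\tau Z_1$. Since $\tau^2/2\le\eps/4$, it exceeds $\eps/2$ with probability at most
\[
\PB(Z_1>2\ell)\le e^{-2\ell^2}\le\delta .
\]
The log-likelihood ratio for the pair $(W+V,\bar x+\alpha Z)$ thus exceeds $\eps$ with probability at most $\delta$. The same holds with the two summaries exchanged, so the laws of the two pairs satisfy $\approx_{\eps,\delta}$. The output in \eqref{eq:mech} is a fixed function of the pair, which proves the lemma. \qed

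\subsection{Proof of Lemma~\ref{lem:summary}}

Two sets of probability greater than $\frac12$ intersect. Hence $\{x:w_D(x)>0\}$ has $\ell_2$ diameter at most $2$ for every $D$.

\paragraph{Step 1: Comparing barycenters.}
Let $\nu$ and $\nu'$ be finitely supported nonnegative measures, each with support of diameter at most $2$. Denote their masses by $W,W'$ and their barycenters by $\bar x,\bar x'$. Write $\|\nu-\nu'\|_1=\sum_x|\nu\{x\}-\nu'\{x\}|$. We claim that
\begin{equation}\label{eq:bary}
\|\nu-\nu'\|_1\le\tau<\tfrac14<\max(W,W')\quad\Longrightarrow\quad\|\bar x-\bar x'\|_2\le16\tau .
\end{equation}
Assume $W\ge W'$. Since $\|\nu-\nu'\|_1<W$, the measures share an atom. Every atom of either measure is then within distance $4$ of every atom of $\nu'$, and hence of $\bar x'$. The identity
\[
W(\bar x-\bar x')=\int(x-\bar x')\,\rd(\nu-\nu')
\]
gives $\|\bar x-\bar x'\|_2\le4\tau/W\le16\tau$.

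\paragraph{Step 2: Neighboring samples.}
Replacing one entry changes the weight $w_S(x_j)$ of each other entry by at most $2/N$. The removed entry and the inserted entry each carry mass at most $1/N$. Thus $\|\nu_S-\nu_{S'}\|_1\le4/N\le\kappa/16$. This bounds $|W_S-W_{S'}|$, and \eqref{eq:bary} shows that the summaries are close.

\paragraph{Step 3: Random samples.}
Let $\tau=\kappa/32$ and $S=(x_1,\dots,x_N)\sim D^N$. Define $\tilde\nu=N^{-1}\sum_jw_D(x_j)\delta_{x_j}$, with mass $\tilde W$ and barycenter $\tilde x$. We claim that, with probability at least $1-\beta$,
\begin{equation}\label{eq:three}
\max_j|w_S(x_j)-w_D(x_j)|\le\tau,\qquad
|\tilde W-W_D|\le\tau,\qquad
\Bigl\|\frac1N\sum_jw_D(x_j)(x_j-\bar x_D)\Bigr\|_2\le\tau .
\end{equation}
We may assume that $N\ge16/\tau^2$, by taking $C$ large.

For the first bound, condition on $x_j$ and apply Hoeffding's inequality to the other $N-1$ entries. The entry $x_j$ itself changes the empirical mass of its ball by at most $1/N\le\tau/4$. The failure probability, summed over $j$, is at most $2Ne^{-(N-1)\tau^2/8}$. The second bound fails with probability at most $2e^{-2N\tau^2}$, again by Hoeffding's inequality.

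In the third bound, the summands are i.i.d.\ centered vectors of $\ell_2$ norm at most $2$, and they vanish almost surely if $W_D=0$. The expected norm of their average is at most $2/\sqrt N\le\tau/2$. McDiarmid's inequality, with differences $4/N$, bounds the failure probability by $e^{-N\tau^2/32}$. For a large absolute constant $C$, the three failure probabilities sum to at most $\beta$.

On the event \eqref{eq:three} we have $\|\nu_S-\tilde\nu\|_1\le\tau$ and $|W_S-W_D|\le2\tau\le\kappa$. If $\max(W_S,W_D)>\frac12$, then $\tilde W>\frac14$. In that case \eqref{eq:bary} and the third bound give
\[
\|\bar x_S-\bar x_D\|_2\le\|\bar x_S-\tilde x\|_2+\|\tilde x-\bar x_D\|_2\le16\tau+\frac{\tau}{\tilde W}\le20\tau\le\kappa .
\]
The two summaries are therefore close. \qed

\end{document}
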